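\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Furstenberg's sumset conjecture for function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the analogue of Furstenberg's sumset conjecture for Laurent series over a finite field. The literal analogue is false. We prove that it has only two obstructions: factors of zero entropy and invariant subgroups. In particular, if $\mu$ and $\nu$ are measures on $\F_p(\!(t^{-1})\!)/\F_p[t]$ which are invariant under multiplication by $t$ and $t+1$ respectively, and have completely positive entropy, then $\dim(\mu*\nu)=\min(1,\dim\mu+\dim\nu)$. The main tool is the polynomial Freiman-Ruzsa theorem of Gowers, Green, Manners, and Tao.
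\end{abstract}

A guiding principle of Furstenberg is that expansions in unrelated bases should have no structure in common. His sumset conjecture makes this precise: if $A,B\subseteq[0,1]$ are closed, and invariant under multiplication modulo $1$ by $2$ and by $3$ respectively, then their Hausdorff dimensions satisfy
\[\dim(A+B)=\min(1,\dim A+\dim B).\]
Peres and Shmerkin \cite{PS} proved this for self-similar sets, and Nazarov, Peres, and Shmerkin \cite{NPS} treated convolutions of Cantor measures. The full conjecture, together with its version for invariant measures, is a theorem of Hochman and Shmerkin \cite{HS}.

Here we replace the integers by $\F_q[t]$, where $q$ is a power of a prime $p$. The real line becomes $\F_q(\!(t^{-1})\!)$, with absolute value $q^{\deg x}$, and the unit interval becomes the compact group
\[\T=\{x\in\F_q(\!(t^{-1})\!):\deg x<0\}.\]
A non-constant polynomial $P$ acts on $\T$ by the map $T_P$ which sends $x$ to the fractional part of $Px$. Every $x\in\T$ has a unique expansion $\sum_{i\geq1}x_iP^{-i}$ with polynomial digits of degree less than $\deg P$, and $T_P$ shifts these digits. We call $P$ and $Q$ \emph{independent} if $P^a\neq Q^b$ for all $a,b\geq1$.

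All measures will be Borel probability measures. We write $\dim\mu$ for the lower Hausdorff dimension, which is the essential infimum of $\liminf_{r\to0}\log\mu(B(x,r))/\log r$. If $\mu$ is ergodic for $T_P$ then, by the Shannon-McMillan-Breiman theorem, the limit exists almost everywhere and is the entropy of $\mu$ divided by that of Haar measure.

\begin{question}\label{qu}
Let $P$ and $Q$ be independent, and let $\mu$ and $\nu$ be invariant and ergodic under $T_P$ and $T_Q$ respectively. When is it true that
\[\dim(\mu*\nu)=\min(1,\dim\mu+\dim\nu)?\]
\end{question}

Measures invariant under two such maps at once have been studied by Kitchens and Schmidt \cite{KS}, Einsiedler \cite{Ei}, and Host, Maass, and Mart\'inez \cite{HMM}, but we know of no earlier work on Question~\ref{qu}. Both of the standard tools from the real case are lost. The proofs in \cite{PS,NPS,HS} apply Marstrand's projection theorem, which is possible because the slopes $2^a/3^b$ are dense in $(0,\infty)$. The closure of the set of slopes $P^a/Q^b$, however, has dimension zero. Hochman's inverse theorem for entropy \cite{Ho} is also unavailable, since $\T$ has closed subgroups of every dimension.

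These subgroups give two kinds of counterexample. For the first, take $P=t^2$ and $Q=t^2+1$. The subgroup $\T\cap\F_q(\!(t^{-2})\!)$ is invariant under both maps, and its Haar measure $\mu$ has dimension $1/2$ and satisfies $\mu*\mu=\mu$.

The second, which is of the type found in \cite{KS,Ei}, occurs even for $P=t$ and $Q=t+1$. Let $m_0$ be Haar measure on $\T\cap\F_q(\!(t^{-p})\!)$. This is invariant and ergodic under both $T_P^p$ and $T_Q^p$, so
\[\mu=\frac1p\sum_{i=0}^{p-1}T_P^im_0\quad\textrm{and}\quad\nu=\frac1p\sum_{i=0}^{p-1}T_Q^im_0\]
are ergodic measures of dimension $1/p$. Since $\mu*\nu\geq p^{-2}m_0$, their convolution also has dimension $1/p$. In this example each measure has a periodic factor, which the following standard condition excludes.

\begin{definition}[K-measures]
A $T_P$-invariant measure is a \emph{K-measure} if its digit process, extended to a stationary process $(x_i)_{i\in\mathbb{Z}}$, has trivial remote past $\bigcap_k\sigma(x_i:i\leq-k)$.
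\end{definition}

By the theorem of Rokhlin and Sinai \cite{RS} this is the same as having completely positive entropy, that is, having no non-trivial factor of zero entropy. K-measures are mixing, and remain K-measures when $P$ is replaced by a power. Measures with independent digits, mixing Markov measures, and their factors are all examples. For linear bases over a prime field no other hypothesis is needed.

\begin{theorem}\label{th-prime}
Let $q=p$. If $\mu$ is a K-measure for $T_t$ and $\nu$ is a K-measure for $T_{t+1}$ then
\[\dim(\mu*\nu)=\min(1,\dim\mu+\dim\nu).\]
\end{theorem}

The Hausdorff and box dimensions of a closed invariant set both equal its normalised topological entropy \cite{Fu}, and the measure of maximal entropy on a mixing sofic shift is a K-measure. This gives the following version for sets, which applies for example to any two sets defined by missing digits.

\begin{corollary}
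Let $q=p$. If $A,B\subseteq\T$ are mixing sofic shifts in bases $t$ and $t+1$ respectively then $\dim(A+B)=\min(1,\dim A+\dim B)$.
\end{corollary}

For general bases we must also take account of the first counterexample. We write $H$ for Shannon entropy and $I$ for mutual information.

\begin{definition}[Semistable measures]
Let $X$ be a random element of $\T$ with law $\mu$, and put
\[\sigma(\mu)=\inf_S\frac{H(X\bmod S)}{\log[\T:S]},\]
where $S$ ranges over the proper open subgroups of $\T$. An ergodic measure $\mu$ is \emph{semistable} if $\sigma(\mu)=\dim\mu$.
\end{definition}

Taking $S$ to be a small ball shows that $\sigma(\mu)\leq\dim\mu$ for every ergodic $\mu$. In Section~\ref{sec-sub} we show that the inequality is strict only when a closed \emph{invariant} subgroup is responsible. Our main result also allows a dilation, and so covers dependent bases as well.

\begin{theorem}\label{th-gen}
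Let $\mu$ and $\nu$ be K-measures for $T_P$ and $T_Q$ respectively, and let $\theta\in\F_q(\!(t^{-1})\!)$ have degree $0$. Suppose that $P$ and $Q$ are independent, or that $\theta\notin\F_q(t)$. Then
\[\dim(\mu*\theta\nu)\geq\min(1,\sigma(\mu)+\sigma(\nu)).\]
In particular, if $\mu$ and $\nu$ are semistable then $\dim(\mu*\theta\nu)=\min(1,\dim\mu+\dim\nu)$.
\end{theorem}

Semistability cannot be weakened: Theorem~\ref{th-sharp} below shows that every K-measure which is not semistable belongs to a counterexample.

When $q=p$ and $\deg P=1$ every ergodic measure is semistable. Indeed, $X\bmod S$ is then given by $k=\log_p[\T:S]$ independent linear forms in the digits. In echelon form these involve $k$ different last digits, so their joint entropy is at least $k$ times the entropy of $\mu$. Thus Theorem~\ref{th-prime} is a special case of Theorem~\ref{th-gen}.

Replacing $P$ and $Q$ by suitable powers, we may assume that they are monic and have the same degree $L$. We then write
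\[\rho=P/Q\quad\textrm{and}\quad\T_n=P^{-n}\T=Q^{-n}\T,\]
and take logarithms to base $q^L$, so that $\log[\T:\T_n]=n$. The bases are independent exactly when $\rho\neq1$. Theorem~\ref{th-gen} rests on the following estimate at a single scale.

\begin{theorem}\label{th-ent}
With this normalisation, and under the hypotheses of Theorem~\ref{th-gen}, let $X$ and $Y$ be independent with laws $\mu$ and $\nu$, and let $\tau=\min(1,\sigma(\mu)+\sigma(\nu))$. Then, uniformly in $j\geq0$,
\[H(X+\theta\rho^jY\bmod\T_n)\geq\tau n-o(n).\]
\end{theorem}

\begin{remark}
As in the work of Hochman \cite{Ho} on self-similar measures, and of Jordan and Rapaport \cite{JR} on ergodic ones, we play an inverse theorem against the separation of the points formed from the first $n$ digits. Our use of a subadditive cocycle, at a point where its growth rate is differentiable, is modelled on Shmerkin \cite{Sh}. The new difficulty is that the inverse theorem can return an arbitrary subgroup. We do not rule this out. We pass instead to the quotient in which $X+\theta Y$ is most deficient in entropy, where no further subgroup can appear, and show that enough separation survives in this quotient.
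\end{remark}

Theorem~\ref{th-gen} follows from Theorem~\ref{th-ent} by a form of the local entropy averages of \cite{HS}. Let $x_i$ and $y_i$ be the digits of $X$ and $Y$, and write
\[\omega_{a,b}=(x_i,y_i)_{a<i\leq b},\quad X_n=\sum_{i=1}^nx_iP^{-i},\quad Y_n=\sum_{i=1}^ny_iQ^{-i},\quad Z_\theta=X+\theta Y.\]
If $h$ is the entropy rate of $(x_i,y_i)$ then $hn\leq H(\omega_{0,n})\leq hn+o(n)$. We will repeatedly use the identity
\begin{equation}\label{eq-split}
Z_\theta=(X_n+\theta Y_n)+P^{-n}\big(T_P^nX+\theta\rho^nT_Q^nY\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th-gen}]
Let $\eta$ be the law of $Z_\theta$, and extend the digits to a two-sided process. Given $\epsilon>0$, choose $m$ such that $H(\omega_{0,m})\leq(h+\epsilon)m$ and the entropies in Theorem~\ref{th-ent} at scale $m$ are all at least $(\tau-\epsilon)m$. For $b\geq0$ let $\cF_b$ be generated by the digits of index at most $bm$, and put
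\[\xi_b=T_P^{bm}X+\theta\rho^{bm}T_Q^{bm}Y\bmod\T_m.\]
The mutual information between $\omega_{bm,bm+m}$ and $\cF_b$ is $H(\omega_{0,m})-hm$, and so $H(\xi_b\mid\cF_b)\geq(\tau-2\epsilon)m$.

Let $r_b$ be the conditional probability, given $\cF_b$, of the value actually taken by $\xi_b$. The action of $\rho^{bm}$ on $\T/\T_m$ is periodic in $b$, and the digit process is mixing. The ergodic theorem, applied in each residue class, therefore shows that almost surely
\[\lim_{k\to\infty}-\frac1k\sum_{b<k}\log r_b\geq(\tau-2\epsilon)m.\]
By \eqref{eq-split}, once $\cF_b$ is given, different values of $\xi_b$ put $Z_\theta$ into different cosets of $\T_{bm+m}$ within a single coset of $\T_{bm}$. It follows that
\[\eta(Z_\theta+\T_{km})\Big/\prod_{b<k}r_b\]
is a non-negative supermartingale, and is almost surely bounded. Hence $\dim\eta\geq\tau-2\epsilon$.

For the last assertion note that $\eta(Z_\theta+\T_n)\geq\mu(X+\T_n)\nu(Y+\T_n)$, so that $\dim\eta\leq\dim\mu+\dim\nu$.
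\end{proof}

Section~\ref{sec-proof} contains the proof of Theorem~\ref{th-ent}. Section~\ref{sec-sub} concerns semistability, and Section~\ref{sec-code} records a consequence for linear codes and what remains open.

\section{Proof of Theorem~\ref{th-ent}}\label{sec-proof}

For random variables $A$ and $B$ in a finite $\F_p$-vector space let
\[d[A;B]=H(A'-B')-\tfrac12H(A)-\tfrac12H(B),\]
where $A'$ and $B'$ are independent copies. We need two results about this distance. The first is the polynomial Freiman-Ruzsa theorem \cite[Theorem 1.3]{GGMT2}, which states that there is a subgroup $R$ whose uniform distribution $U_R$ satisfies $d[A;U_R]=O_p(d[A;B])$. Since $H(A-U_R)=H(A\bmod R)+\log\abs R$ is at least both $H(A)$ and $\log\abs R$, this implies that
\begin{equation}\label{eq-pfr}
H(A\bmod R)=O_p(d[A;B])\quad\textrm{and}\quad\log\abs R=H(A)+O_p(d[A;B]).
\end{equation}
The second is the entropic Balog-Szemer\'edi-Gowers lemma \cite[Lemma A.2]{GGMT1}: if $A$ and $B$ are jointly distributed and $E=A+B$ then
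\begin{equation}\label{eq-bsg}
\sum_z\mathbb{P}(E=z)\,d[(A\mid E=z);(B\mid E=z)]\leq3I(A;B)+2H(E)-H(A)-H(B).
\end{equation}

From these we obtain an inverse theorem for two summands which may be slightly dependent and have very different entropies. The pigeonholing over iterated sums is familiar from the asymmetric Balog-Szemer\'edi-Gowers theorem \cite[Section 2.6]{TV}.

\begin{lemma}\label{l-inv}
For every $\epsilon>0$ there is $\delta>0$ with the following property. Let $D$ and $Z$ be random variables in an $\F_p$-vector space $G$ with $\log\abs G\leq n$, and suppose that
\[I(D;Z)\leq\delta n\quad\textrm{and}\quad I(D;D+Z)\leq\delta n.\]
Then there is a random subgroup $R\leq G$, jointly distributed with $Z$, such that
\[I(R;Z)\leq\epsilon n,\qquad\E\log\abs R\geq H(D)-\epsilon n,\]
and
\[H(Z\bmod R\mid R)\leq H(Z)-\E\log\abs R+\epsilon n.\]
\end{lemma}

\begin{proof}
Let $Z_0,Z_1,\ldots$ be the Markov chain in which all the pairs $(Z_{2i},Z_{2i+1})$ and $(Z_{2i+2},Z_{2i+1})$ are distributed as $(Z,Z+D)$. Each increment is distributed as $D$ or $-D$, and $H(Z_{i+1}\mid Z_i)\geq H(D)-\delta n$ by hypothesis. The terms of even index form a stationary Markov chain. Hence $e(k)=H(Z_k\mid Z_0)$ is non-decreasing in even $k\geq2$, and lies between $H(D)-\delta n$ and $n$.

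Let $u$ be a large integer, take $\delta=1/(u2^{u+1})$, and put $s=n/u$. There is some $k\in\{2,4,8,\ldots,2^u\}$ with $e(2k)\leq e(k)+s$. Let $\Sigma$ be the list of the first $2k$ increments. Then $H(\Sigma)\leq2kH(D)$, while for even $i\leq2k$
\[H(Z_i,\Sigma)=H(Z_0,\ldots,Z_{2k})\geq H(Z)+2k(H(D)-\delta n).\]
Therefore
\begin{equation}\label{eq-inc}
I(Z_i;\Sigma)\leq2k\delta n\leq s\quad\textrm{for even }i\leq2k.
\end{equation}

Put $A=Z_k-Z_0$, $B=Z_{2k}-Z_k$, and $E=A+B$. These are functions of $\Sigma$, so by \eqref{eq-inc} each has entropy $e(k)+O(s)$. Moreover $H(A,B)\geq H(Z_k,Z_{2k}\mid Z_0)=2e(k)$. It follows that $I(A;B)=O(s)$ and $H(A\mid E)=e(k)+O(s)$, and that the right-hand side of \eqref{eq-bsg} is $O(s)$. Applying \eqref{eq-pfr} for each value of $E$ gives a subgroup $R$, which is a function of $E$, with
\[H(A\bmod R\mid E)=O_p(s)\quad\textrm{and}\quad\E\log\abs R=H(A\mid E)+O_p(s)\geq H(D)-O_p(s).\]

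By \eqref{eq-inc} we have $I(R;Z_k)\leq s$ and $H(A\mid E,Z_0)\geq H(A\mid E)-s$. Consequently
\begin{align*}
H(Z_k\mid Z_k\bmod R,\,R)&\geq H(A\mid A\bmod R,\,E,\,Z_0)\\
&\geq H(A\mid E,Z_0)-H(A\bmod R\mid E)\geq\E\log\abs R-O_p(s).
\end{align*}
The left-hand side is at most $H(Z_k)-H(Z_k\bmod R\mid R)$. Since $Z_k$ is distributed as $Z$, the lemma follows on taking $u$ large enough.
\end{proof}

The subgroup in Lemma~\ref{l-inv} is correlated with $Z$, and so we need to extend the definition of $\sigma$ to such subgroups. This is where the K-property is used. For an open subgroup $S\leq\T$ and $0\leq a\leq b$ let
\[S_{a,b}=P^a\big((S+\T_b)\cap\T_a\big).\]
This lies between $\T_{b-a}$ and $\T$, and describes $S$ between the scales $a$ and $b$. For $a\leq b\leq c$ we have
\begin{equation}\label{eq-index}
[\T:S_{a,c}]=[\T:S_{a,b}][\T:S_{b,c}].
\end{equation}

\begin{lemma}\label{l-robust}
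For every $\epsilon>0$ there is $\delta>0$ such that the following holds for all large $n$. If $J$ is a finitely valued random variable with $I(J;X_n)\leq\delta n$, and $S\geq\T_n$ is a subgroup of $\T$ which is a function of $J$, then
\[H(X\bmod S\mid J)\geq\sigma(\mu)\,\E\log[\T:S]-\epsilon n.\]
The same holds for $Y$ and $\nu$.
\end{lemma}

\begin{proof}
The entropy rate of $(x_i)$ is $\dim\mu$, so we may choose $m$ with $H(X_m)\leq(\dim\mu+\epsilon/4)m$. Let $U_b=T_P^{bm}X\bmod\T_m$, which records the $b$th block of $m$ digits, and let $S_b=S_{bm,bm+m}$. All sums below are over $0\leq b<k=\lfloor n/m\rfloor$.

Given $J$ and the earlier blocks $U_{<b}$, the class of $X$ modulo $S+\T_{bm+m}$ carries the same information as $U_b\bmod S_b$. By the chain rule,
\begin{align*}
H(X\bmod S\mid J)&\geq\sum_bH(U_b\bmod S_b\mid J,U_{<b})\\
&\geq\sum_bH(U_b\bmod S_b\mid S_b)-\sum_bI(U_b;J,U_{<b}).
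\end{align*}
The last sum equals $kH(X_m)-H(X_{km}\mid J)$, and so is at most $(\epsilon/4+\delta)n$.

If $U_b$ and $S_b$ are independent then $H(U_b\bmod S_b\mid S_b)\geq\sigma(\mu)\,\E\log[\T:S_b]$ by definition. The possible joint laws of $U_b$ and $S_b$ form a compact set which does not depend on $b$ or $n$. Hence there is a constant $c=c(\mu,m,\epsilon)>0$ such that in all cases
\[H(U_b\bmod S_b\mid S_b)\geq\sigma(\mu)\,\E\log[\T:S_b]-\epsilon m/4-c\,I(U_b;S_b).\]

Since the remote past is trivial, there is $u$ such that the mutual information between $U_b$ and $(U_{b'})_{b'\leq b-u}$ is at most $\epsilon m/(4c)$. The chain rule, applied in each residue class modulo $u$, now gives
\[\sum_bI(U_b;S_b)\leq\sum_bI(U_b;J)\leq\frac{\epsilon n}{4c}+u\delta n.\]
Finally, $\sum_b\log[\T:S_b]\geq\log[\T:S]-m$ by \eqref{eq-index}. The total error is at most $(3\epsilon/4+\delta+cu\delta)n+m$, which is acceptable for small $\delta$ and large $n$.
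\end{proof}

We next consider separation. Let $\Theta$ be the closure of $\{\theta\rho^j:j\geq0\}$. This is a coset of a compact multiplicative group, and we give it Haar measure. \emph{For the rest of this section $\theta$ denotes a variable element of $\Theta$.} The variables $X_n$ and $\theta Y_n$ take values in the $\F_q$-vector spaces
\[\cA=\{aP^{-n}:\deg a<Ln\}\quad\textrm{and}\quad\cB=\{\theta bQ^{-n}:\deg b<Ln\},\]
where $a$ and $b$ are polynomials. Each of these maps isomorphically onto $\T/\T_n$.

\begin{lemma}\label{l-sep}
Let $N=(4p+1)n$. For infinitely many $n$ the following holds for a set of $\theta\in\Theta$ of measure at least $1/2$. The space $V=\cA+\cB$ satisfies $\log\abs V=2n$, and the degrees of its non-zero elements form at most two intervals, of total size $2Ln$, contained in $[-LN,-1]$.
\end{lemma}

\begin{proof}
Call $\theta$ bad if $\deg(\theta-f)<-4pLn$ for some rational function $f$ whose denominator has degree less than $2Ln$. Suppose that $aP^{-n}+\theta bQ^{-n}\in\T_N$ with $a$ and $b$ as above and not both zero. Then $b\neq0$, and division by $bQ^{-n}$ shows that $\theta$ is bad.

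If $\theta$ is not bad, therefore, $V$ has dimension $2Ln$ over $\F_q$, and its set of degrees $\mathcal D$ is a subset of $[-LN,-1]$ of size $2Ln$. Now $V+tV$ has dimension at most $2Ln+2$, and its set of degrees contains $\mathcal D\cup(\mathcal D+1)$. Hence $\mathcal D$ is a union of at most two intervals. (This count is a weak form of Bloom's structure theorem \cite[Theorem 3]{Bl} for spaces with $V+tV$ small.)

It remains to show that $\theta$ is often not bad. Suppose that $\rho\neq1$, so that $\deg(\rho-1)=-r$ with $1\leq r\leq L$. Choose $k$ with $4Ln\leq rp^k<4pLn$. The difference between $\theta$ and $\theta\rho^{p^k}$ has degree exactly $-rp^k$. If both were bad then their approximations would differ by a rational function of degree $-rp^k\leq-4Ln$, whose denominator has degree less than $4Ln$. This is impossible, so the bad set has measure at most $1/2$.

If $\rho=1$ then $\Theta$ consists of one irrational point. Were it bad for all large $n$, the same comparison would show that its approximations for $n$ and $n+1$ coincide, and it would be rational.
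\end{proof}

We now introduce the quantity to be optimised. Fix $0<\gamma<1$ and $\Lambda\geq2$. A \emph{test} of length $n$ consists of a finitely valued random variable $J$, jointly distributed with the digits, and a subgroup $\T_n\leq S\leq\T$ which is a function of $J$. Its \emph{score} at $\theta$ is
\[\gamma\,\E\log[\T:S]-H(Z_\theta\bmod S\mid J)-\Lambda\big(hn-H(\omega_{0,n}\mid J)\big).\]
The final bracket is $I(J;\omega_{0,n})+o(n)$. A test therefore scores well if it finds a quotient in which $Z_\theta$ has low entropy while using little information about the digits. Let $\Delta(\theta,n)$ be the supremum of the scores. This is a locally constant function of $\theta$, and $0\leq\Delta(\theta,n)\leq(1+2\Lambda)n$.

Given a test $(J,S)$ and $0\leq a\leq b\leq n$, we may regard $(J,S_{a,b})$ as a test of length $b-a$ for the digits shifted by $a$. We write $\phi(a,b)$ for its score at $\theta\rho^a$, and put $\ell(a,b)=\E\log[\T:S_{a,b}]$.

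\begin{lemma}\label{l-sub}
For any test of length $n$ and any $0\leq a\leq n$,
\begin{align*}
\phi(0,a)+\phi(a,n)-\phi(0,n)\geq{}&I(Z_\theta\bmod S;\,\omega_{0,a}\mid Z_\theta\bmod S_{0,a},\,J)\\
&+(\Lambda-1)I(\omega_{0,a};\omega_{a,n}\mid J).
\end{align*}
Furthermore there is $\kappa\geq0$, which is a convex function of $\gamma$, such that
\begin{equation}\label{eq-kappa}
\int_\Theta\Delta(\theta,n)\,d\theta\geq\kappa n\quad\textrm{and}\quad\sup_{\theta\in\Theta}\Delta(\theta,n)\leq\kappa n+o(n).
\end{equation}
\end{lemma}

\begin{proof}
Denote the two mutual informations by $I_1$ and $I_2$, and let $Z'$ be the class of $T_P^aX+\theta\rho^aT_Q^aY$ modulo $S_{a,n}$. By \eqref{eq-split}, the pair $(\omega_{0,a},J)$ determines $Z_\theta\bmod S_{0,a}$, and given this pair $Z_\theta\bmod S$ carries the same information as $Z'$. Thus
\[H(Z_\theta\bmod S\mid J)=H(Z_\theta\bmod S_{0,a}\mid J)+I_1+H(Z'\mid\omega_{0,a},J),\]
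and the last term is at least $H(Z'\mid J)-I_2$. We also have
\[H(\omega_{0,n}\mid J)=H(\omega_{0,a}\mid J)+H(\omega_{a,n}\mid J)-I_2.\]
Together with \eqref{eq-index} this proves the first claim.

In particular $\Delta(\theta,a+b)\leq\Delta(\theta,a)+\Delta(\theta\rho^a,b)$. The sequence $f(n)=\int\Delta(\theta,n)\,d\theta$ is therefore subadditive, and we let $\kappa=\lim f(n)/n=\inf f(n)/n$. This is convex in $\gamma$ because each $\Delta(\theta,n)$ is a supremum of affine functions of $\gamma$. Dividing $[0,n]$ into blocks of length $m$, and averaging over the $m$ possible offsets, gives
\[\Delta(\theta,n)\leq\frac1m\sum_{j=0}^{n-1}\Delta(\theta\rho^j,m)+O_\Lambda(m).\]
The summand is periodic in $j$, with a period depending only on $m$, and its mean is $f(m)$. Letting first $n$ and then $m$ tend to infinity proves the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-ent}]
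Write $\alpha=\sigma(\mu)$ and $\beta=\sigma(\nu)$, and assume that $\tau>0$. Given $\epsilon>0$, let $\delta\leq1$ be such that Lemma~\ref{l-robust} holds for both measures, and set $\Lambda=2/\delta$. Let $\gamma\in(0,\tau)$ be any point at which $\kappa$ is differentiable, with derivative $\lambda$. We will show that $\kappa\leq2\epsilon$. The test with $J$ constant and $S=\T_n$ then gives
\[H(Z_\theta\bmod\T_n)\geq\gamma n-\Delta(\theta,n)\geq(\gamma-2\epsilon)n-o(n)\]
uniformly on $\Theta$. This suffices, since by convexity $\gamma$ may be taken arbitrarily close to $\tau$.

Let $n\to\infty$ through the values provided by Lemma~\ref{l-sep}, and let $N=(4p+1)n$. By \eqref{eq-kappa}, every subset of $\Theta$ of measure at least $1/2$ contains a point with $\Delta(\theta,N)\geq\kappa N-o(n)$. We may therefore choose $\theta$ satisfying the conclusion of Lemma~\ref{l-sep}, and a test $(J,S)$ of length $N$, with $\phi(0,N)\geq\kappa N-o(n)$.

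We first show that this test looks the same at all scales. By Lemma~\ref{l-sub},
\[\phi(0,N)\leq\phi(0,a)+\phi(a,b)+\phi(b,N),\]
and each term on the right is at most $\kappa$ times its length, up to an error $o(n)$. Hence
\begin{equation}\label{eq-phi}
\phi(a,b)=\kappa(b-a)+o(n)
\end{equation}
uniformly for $0\leq a\leq b\leq N$. Changing $\gamma$ to $\gamma'$ adds $(\gamma'-\gamma)\ell(a,b)$ to this score, so \eqref{eq-kappa} for $\gamma'$ gives
\[(\gamma'-\gamma)\ell(a,b)\leq\big(\kappa(\gamma')-\kappa(\gamma)\big)(b-a)+o(n).\]
Letting $\gamma'$ approach $\gamma$ from either side, we obtain, again uniformly,
\begin{equation}\label{eq-ell}
\ell(a,b)=\lambda(b-a)+o(n).
\end{equation}
In particular $0\leq\lambda\leq1$.

Let $W=X_n+\theta Y_n$, and let $\overline W=W\bmod S_{0,n}=Z_\theta\bmod S_{0,n}$. We next claim that
\begin{equation}\label{eq-upper}
H(W\bmod S\mid J)=H(\overline W\mid J)+o(n).
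\end{equation}
Condition on $J_1=(J,\overline W)$. Then $W\bmod S$ lies in a fixed coset of the group $G=(\T_n+S)/S$, which we identify with $\T/S_{n,N}$. Subtracting a fixed element of this coset gives a random variable $D$ in $G$. By \eqref{eq-split}, $Z_\theta\bmod S$ is a translate of $D+Z'$, where $Z'$ is the class of $T_P^nX+\theta\rho^nT_Q^nY$ in $G$.

By \eqref{eq-phi}, both mutual informations in Lemma~\ref{l-sub} are $o(n)$ when $[0,N]$ is split at $n$. Since $\overline W$ and $D$ are functions of $(\omega_{0,n},J)$, it follows that
\[I(D;D+Z'\mid J_1),\quad I(D;Z'\mid J_1),\quad\textrm{and}\quad I(\overline W;\omega_{n,N}\mid J)\]
are all $o(n)$. By Markov's inequality we can apply Lemma~\ref{l-inv}, with parameters tending to zero, for all values of $J_1$ outside a set of probability $o(1)$. On the exceptional set we take $R=\{0\}$. We choose $R$ to be conditionally independent of the digits given $(Z',J_1)$, and put $J_2=(J_1,R)$. Then
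\begin{gather*}
H(\omega_{n,N}\mid J_2)\geq H(\omega_{n,N}\mid J)-o(n),\qquad\E\log\abs R\geq H(D\mid J_1)-o(n),\\
H(Z'\bmod R\mid J_2)\leq H(Z'\mid J)-\E\log\abs R+o(n).
\end{gather*}
The variable $J_2$ and the preimage of $R$ in $\T$ thus form a test of length $N-n$, for the shifted digits, whose score at $\theta\rho^n$ is at least
\[\phi(n,N)+(1-\gamma)\,\E\log\abs R-o(n).\]
Since $\gamma<1$, comparison with \eqref{eq-kappa} and \eqref{eq-phi} shows that $\E\log\abs R=o(n)$. Hence $H(D\mid J_1)=o(n)$, which is \eqref{eq-upper}.

We now bound the left-hand side of \eqref{eq-upper} from below. Since $\phi(0,n)\geq-o(n)$, the definition of the score gives
\[I(J;\omega_{0,n})\leq n/\Lambda+o(n)\leq\delta n.\]
In particular $I(J;Y_n)\leq\delta n$, and also $I(J,Y_n;X_n)\leq\delta n$ because $X_n$ and $Y_n$ are independent. Suppose that $\alpha\geq\beta$; otherwise we exchange the roles of $\cA$ and $\cB$ in what follows. We apply Lemma~\ref{l-robust} twice, identifying subgroups of $\cA$ and $\theta^{-1}\cB$ with subgroups of $\T/\T_n$. This gives
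\begin{align*}
H(W\bmod S\mid J)&\geq H(\theta Y_n\bmod(S+\cA)\mid J)+H(X_n\bmod S\mid J,Y_n)\\
&\geq\beta\,\E\log[S+V:S+\cA]+\alpha\,\E\log[S+\cA:S]-2\epsilon n\\
&=\beta\,\E\log[S+V:S]+(\alpha-\beta)\,\E\log[S+\cA:S]-2\epsilon n.
\end{align*}

As $\cA+\T_n=\T$, we have $\E\log[S+\cA:S]\geq\ell(0,n)=\lambda n+o(n)$. To estimate the other index, filter $V\cap S$ by the subgroups $\T_j$. The $j$th quotient embeds in $S_{j,j+1}/\T_1$. By Lemma~\ref{l-sep} it is trivial unless $j$ lies in one of at most two disjoint intervals $[a_i,b_i)\subseteq[0,N)$, of total length at most $2n+4$. Using \eqref{eq-index} and \eqref{eq-ell},
\[\E\log\abs{V\cap S}\leq\sum_i\big(b_i-a_i-\ell(a_i,b_i)\big)\leq2(1-\lambda)n+o(n).\]
Since $\log\abs V=2n$, we have $\E\log[S+V:S]\geq2\lambda n-o(n)$. Altogether
\[H(W\bmod S\mid J)\geq(\alpha+\beta)\lambda n-2\epsilon n-o(n).\]

Combining this with \eqref{eq-phi}, \eqref{eq-ell}, and \eqref{eq-upper}, we conclude that
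\[\kappa n\leq\gamma\ell(0,n)-H(\overline W\mid J)+o(n)\leq(\gamma-\alpha-\beta)\lambda n+2\epsilon n+o(n).\]
As $\gamma<\alpha+\beta$, this shows that $\kappa\leq2\epsilon$.
\end{proof}

\section{Invariant subgroups}\label{sec-sub}

The definition of $\sigma(\mu)$ involves all open subgroups of $\T$, almost none of which are invariant. To describe it in dynamical terms we identify the dual group of $\T$ with $\F_q[t]$, pairing $f$ and $x$ through the trace to $\F_p$ of the coefficient of $t^{-1}$ in $fx$. The dual of $T_P$ is then multiplication by $P$, and proper closed $T_P$-invariant subgroups are the annihilators $\cM^\perp$ of non-zero $\F_p[P]$-submodules $\cM\leq\F_q[t]$.

For a finite subgroup $V\leq\F_q[t]$ write
\[H_\mu(V)=H(X\bmod V^\perp)\quad\textrm{and}\quad V_k=V+PV+\cdots+P^{k-1}V.\]
Every submodule $\cM$ is generated by some finite $V$. For $\cM\neq0$ we put
\[\dim_{\cM}\mu=\lim_{k\to\infty}\frac{H_\mu(V_k)}{\log\abs{V_k}}.\]
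This is the entropy of the image of $\mu$ in $\T/\cM^\perp$ divided by that of Haar measure. If $\mu$ is ergodic and $\cM=\F_q[t]$ then it equals $\dim\mu$.

\begin{lemma}\label{l-module}
For any $T_P$-invariant measure, $\sigma(\mu)=\inf_{\cM\neq0}\dim_{\cM}\mu$.
\end{lemma}

\begin{proof}
Clearly $\sigma(\mu)\leq\dim_{\cM}\mu$. Conversely, let $\gamma>\sigma(\mu)$ and $\psi(V)=H_\mu(V)-\gamma\log\abs V$. Invariance gives $\psi(PV)=\psi(V)$, and the submodularity of entropy gives
\[\psi(V+V')+\psi(V\cap V')\leq\psi(V)+\psi(V').\]
Choose $V$ minimal under inclusion with $\psi(V)<0$. An element of maximal degree in $P^kV$ does not lie in $V_k$. Thus $V_k\cap P^kV$ is a proper subgroup of $P^kV$, and $\psi$ is non-negative on it. It follows that $\psi(V_{k+1})\leq\psi(V_k)+\psi(V)$. Hence $\psi(V_k)<0$ for every $k$, and the module $\cM$ generated by $V$ has $\dim_{\cM}\mu\leq\gamma$.
\end{proof}

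It follows that semistability is the exact condition needed in Theorem~\ref{th-gen}.

\begin{theorem}\label{th-sharp}
Let $\mu$ be a K-measure for $T_P$. Then $\mu$ is semistable if and only if
\[\dim(\mu*\nu)=\min(1,\dim\mu+\dim\nu)\]
for every $Q$ independent of $P$ and every semistable K-measure $\nu$ for $T_Q$.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{th-gen}. For the other let $\alpha=\dim\mu$ and suppose, using Lemma~\ref{l-module}, that $\dim_{\cM}\mu<\alpha$. The module $\F_q[t]$ is free over $\F_p[P]$, so $\cM$ has finite index in a direct summand. Passing to this summand does not change $\dim_{\cM}\mu$. We may therefore assume that $\F_q[t]$ has a basis $e_1,\ldots,e_d$ of which $e_1,\ldots,e_r$ generate $\cM$.

Take $Q=P+1$. The elements $Q^je_i$ form a basis of $\F_q[t]$ over $\F_p$. Let $\nu$ be the measure under which the values of these characters are independent and identically distributed, with entropy $(1-\alpha)\log p$. This is a K-measure for $T_Q$ of dimension $1-\alpha$. Putting a basis of $V$ into echelon form shows that $H_\nu(V)\geq(1-\alpha)\log\abs V$ for every $V$, so $\nu$ is semistable.

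Now let $V$ be the $\F_p$-span of $e_1,\ldots,e_r$. Then $V_k$ is also spanned by the $Q^je_i$ with $j<k$ and $i\leq r$. For some $c>0$ and all large $k$ we therefore have
\[H_{\mu*\nu}(V_k)\leq H_\mu(V_k)+H_\nu(V_k)\leq(1-c)\log\abs{V_k}.\]
The group $V_k$ has size $p^{rk}$, and consists of polynomials of degree less than $n=k\deg P+O(1)$. Hence the entropy of $\mu*\nu$ modulo $t^{-n}\T$ is at most $(1-c')n\log q$ for some $c'>0$. By Fatou's lemma $\dim(\mu*\nu)<1=\dim\mu+\dim\nu$.
\end{proof}

\section{Linear codes}\label{sec-code}

The change from base $t-1$ to base $t$ is given by Pascal's triangle, since
\[(t-1)^{-j}=\sum_{i\geq j}\binom{i-1}{j-1}t^{-i}.\]
Similarly, multiplication by $\theta=\sum_{k\geq0}\theta_kt^{-k}$ is given by a triangular Toeplitz matrix, and $\theta$ is rational exactly when its coefficients are eventually periodic. Theorem~\ref{th-ent}, together with the trivial upper bound, therefore contains the following statement.

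\begin{corollary}
Let $(x_i)$ and $(y_i)$ be independent stationary processes in $\F_p$ with completely positive entropy, whose entropy rates to base $p$ are $\alpha$ and $\beta$. Let
\[z_i=x_i+\sum_{j=1}^ic_{ij}y_j,\]
where either $c_{ij}=\binom{i-1}{j-1}$, or $c_{ij}=\theta_{i-j}$ for a sequence with $\theta_0\neq0$ which is not eventually periodic. Then, to base $p$,
\[H(z_1,\ldots,z_n)=\min(1,\alpha+\beta)n+o(n).\]
\end{corollary}

Here $(z_1,\ldots,z_n)$ is the syndrome of the error $(x_i,y_i)_{i\leq n}$ for a linear code of length $2n$ and rate $1/2$. When $\alpha+\beta\leq1$ the entropy of the error given the syndrome is $o(n)$. In this weak sense these explicit codes reach the Shannon capacity; the argument gives no bound on the probability of a decoding error.

Our results do not answer Question~\ref{qu} for measures with a non-trivial factor of zero entropy. Such a factor can dictate which digits are random, and then Lemma~\ref{l-robust} is false. The second example in the introduction shows that some of these measures really are exceptions, but it relies on a factor of period $p$. We expect that mixing is enough.

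\begin{conjecture}
Theorem~\ref{th-prime} holds whenever $\mu$ and $\nu$ are mixing.
\end{conjecture}

\end{document}
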